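\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\SC}{\operatorname{SC}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Billiard complexity and unique ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Athreya--Hubert--Troubetzkoy that
saddle connections on a lattice surface, counted by \emph{combinatorial}
length, have quadratic asymptotics. We recover their cubic asymptotics for
billiard complexity in rational lattice polygons, and we compute the constant
for all regular $N$-gons at once, correcting its value by a factor of $2$.
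\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

\subsection{Billiard languages}
A billiard trajectory in a simply connected Euclidean polygon $Q$ spells a
word, whose letters are the sides it hits. The \emph{complexity} $\rho(Q,t)$
is the number of words with $t$ letters that occur in this way.

\paragraph*{\bf Regular polygons}
For the regular $N$-gon $P_N$, put $\theta=\pi/N$ and
\[
B_N=\frac{N^2-1}{12}-\frac1{4\sin^2\theta},\qquad
\sigma_N=\begin{cases}1&\text{for $N$ even,}\\
4\cos\theta/(1+\cos\theta)^2&\text{for $N$ odd.}\end{cases}
\]

\begin{Theorem}\label{thm:ngon}
For every $N\ge3$,
\begin{equation}\label{eq:cN}
c_N:=\lim_{t\to\infty}\frac{\rho(P_N,t)}{t^3}
=\sigma_N\,\frac{N^4\sin^2(2\pi/N)}{24\pi^2(N-2)}\,B_N .
\end{equation}
In particular $c_N/N^3\to\frac1{24}\left(\frac13-\frac1{\pi^2}\right)$ as
$N\to\infty$.
\end{Theorem}

\paragraph*{\bf A factor of two}
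The existence of this limit is due to
Athreya--Hubert--Troubetzkoy~\cite[Theorem 1.1]{AHT}. Their formula, stated
for $N\ge5$, has $48$ in place of $24$. The reason is that the cusp sums in
\cite[\S5]{AHT} count unoriented saddle connections, while complexity is
governed by oriented ones. Formula~\eqref{eq:cN} reproduces the values
$c_3=3/(4\pi^2)$ and $c_4=4/\pi^2$ of
Cassaigne--Hubert--Troubetzkoy~\cite{CHT}, so these cases are not exceptions.
For $N=6$ we confirm the factor by a lattice point count in
\S\ref{sec:constants}. For the pentagon we get
\[
c_5=\frac{125(3\sqrt5-1)}{72\pi^2}\approx\frac{9.91}{\pi^2},
\]
slightly below the value $10/\pi^2$ conjectured by
Davis--Leli\`evre~\cite[Conjecture 4.13]{DL}.

\paragraph*{\bf Earlier work}
In the square, the problem amounts to counting Sturmian words, which was done
by Mignosi~\cite{Mignosi} and Berstel--Pocchiola~\cite{BP}. The paper
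\cite{CHT} reduces complexity to a count of trajectories between corners.
Together with Masur's estimates~\cite{Masur1,Masur2}, this shows that
$\rho(Q,t)$ has order $t^3$ for rational $Q$. The same paper asks for exact
asymptotics in Veech polygons. The answer in \cite{AHT} is the only previous
one we know of.

\paragraph*{\bf Rational lattice polygons}
That answer covers the following class of tables, defined in
\S\ref{sec:billiards}.

\begin{Theorem}[{\cite[Theorem 1.2]{AHT}}]\label{thm:polygon}
If $Q$ is a rational lattice polygon, then $\rho(Q,t)/t^3$ converges to the
explicit constant $c_Q$ in \eqref{eq:cQ}.
\end{Theorem}

\subsection{Lattice surfaces}
Let $S$ be a compact translation surface of area $a$, with a finite nonempty
set $\Sigma$ of marked points that includes all cone points. A \emph{segment}
is an oriented straight path whose interior misses $\Sigma$. We write
$z_\gamma\in\C$ for the holonomy of a segment $\gamma$ and
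$|\gamma|=|z_\gamma|$ for its length. The segments with both ends in $\Sigma$
form the set $\SC(S)$ of \emph{saddle connections}. Let $SL(S)$ be the group
of derivatives of the orientation-preserving affine automorphisms of
$(S,\Sigma)$. If it is a lattice in $SL(2,\R)$, we call $S$ a \emph{lattice
surface}. In that case Veech~\cite{Veech89} proved the existence of
\[
c_{\cG}(S)=\lim_{L\to\infty}\frac{\#\{\gamma\in\SC(S):|\gamma|\le L\}}{\pi L^2}.
\]

\paragraph*{\bf Combinatorial length}
A \emph{filling system} $\cC$ is a family of simple segments
$\alpha_1,\dots,\alpha_m$, with holonomies $z_1,\dots,z_m$, that cuts $S$ into
finitely many simply connected polygons. Let $\iota(\gamma,\alpha_j)$ be the
number of times the interior of a segment $\gamma$ meets $\alpha_j$
transversally. Put
\begin{gather*}
\ell_{\cC}(\gamma)=\sum_{j}\iota(\gamma,\alpha_j),\qquad
N_{\cC}(S,L)=\#\{\gamma\in\SC(S):\ell_{\cC}(\gamma)\le L\},\\
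\|z\|=\frac1a\sum_j|z\wedge z_j|,\qquad \Omega=\{z\in\C:\|z\|\le1\}.
\end{gather*}
Our main purpose is to give a simple proof of the following result.

\begin{Theorem}[{\cite[Theorem 1.3]{AHT}}]\label{thm:main}
For every lattice surface $S$ and every filling system $\cC$,
\[
\lim_{L\to\infty}\frac{N_{\cC}(S,L)}{L^2}=c_{\cG}(S)\vol(\Omega).
\]
\end{Theorem}

\noindent Neither side changes when $S$ is rescaled; \cite{AHT} takes $a=1$.
Forgetting orientations halves both sides. Other conventions for
intersections at endpoints change $\ell_{\cC}$ by a bounded amount, which does
not affect the limit.

\paragraph*{\bf Comparison of the proofs}
The idea of comparing $\ell_{\cC}(\gamma)$ with the \emph{regularized length}
$\|z_\gamma\|$, and counting the latter by Veech's theorem, comes from
\cite{AHT}. The comparison there uses Dozier's bound for saddle connections in
sectors and an adaptation of his equidistribution theorem~\cite{Dozier}, which
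in turn rests on unique ergodicity in almost every direction. It then passes
from integrals to intersection numbers with bump functions and a spacing
estimate special to lattice surfaces.

We use only Veech's theorem and unique ergodicity. Instead of averaging over
families of saddle connections, we follow a single sequence whose directions
converge to a uniquely ergodic one. This makes Dozier's results unnecessary.
Instead of a bump function, we integrate the number of crossings in the next
unit of time. This function is bounded at all angles, so we need no spacing
estimate and no separate treatment of small angles. The compactness argument
we use is the classical one for uniquely ergodic systems~\cite{Oxtoby}. The
related idea of controlling periodic orbits through a nearby generic direction
appears in \cite{BGKT}.

\paragraph*{\bf Organization}
The two classical inputs are stated in \S\ref{sec:background}. In
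\S\ref{sec:billiards} we deduce Theorem~\ref{thm:polygon} from
Theorem~\ref{thm:main}, whose proof is \S\ref{sec:proof}. The computation for
Theorem~\ref{thm:ngon} is in \S\ref{sec:constants}.

\section{Counting and ergodicity on translation surfaces}\label{sec:background}

\subsection{Unique ergodicity}
Let $\lambda$ be area on $S$, normalized to have mass $1$. Call a unit vector
$u$ \emph{uniquely ergodic} if the multiples of $\lambda$ are the only finite
Borel measures $\mu$ on $S\setminus\Sigma$ such that
\begin{equation}\label{eq:invariant}
\int\partial_uf\,d\mu=0\qquad\text{for all }f\in C_c^\infty(S\setminus\Sigma).
\end{equation}
Outside the countable set of saddle connection directions, this is the usual
unique ergodicity of the straight-line flow. Indeed, \eqref{eq:invariant} says
that $\mu$ is locally invariant under translation in direction $u$. The
separatrices have infinite length, so they carry no mass, and $\mu$ is an
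invariant measure of the flow.

\begin{Theorem}[Kerckhoff--Masur--Smillie~\cite{KMS}]\label{thm:ue}
On any translation surface, almost every direction is uniquely ergodic.
\end{Theorem}

\noindent For lattice surfaces this also follows from the Veech
dichotomy~\cite{Veech89}, which leaves only countably many exceptions.

\subsection{Veech's counting theorem}
Consider the measures on $\C$ given by
\[
\nu_L=\frac1{L^2}\sum_{\gamma\in\SC(S)}\delta_{z_\gamma/L}.
\]

\begin{Theorem}[{Veech~\cite{Veech89}, \cite[Theorem 0.18]{Veech98}}]\label{thm:veech}
If $S$ is a lattice surface, then $\nu_L\to c_{\cG}(S)\vol$ as $L\to\infty$,
when tested against continuous functions of compact support.
\end{Theorem}

\paragraph*{\bf The value of the constant}
The rest of this section is needed only to compute $c_{\cG}(S)$. Let
$\Gamma\subset\pm SL(S)$ be a lattice containing $-I$, and let $A$ be the
hyperbolic area of $\HH/\Gamma$. A line through $0$ is a \emph{cusp of width
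$w$} if, after we rotate it to the horizontal, its stabilizer in $\Gamma$ is
$\left\{\pm\left(\begin{smallmatrix}1&kw\\0&1\end{smallmatrix}\right):k\in\Z\right\}$.
Veech showed that every saddle connection is parallel to a cusp. He also
showed that, for $v\neq0$ on a cusp of width $w$, the orbit $\Gamma v$
equidistributes as in Theorem~\ref{thm:veech} with density $2w/(\pi A|v|^2)$.
See \cite{Veech89}, \cite[\S16]{Veech98}, and also \cite{GJ,BNRW}. For
$SL(2,\Z)$ this is the familiar density $6/\pi^2$ of primitive vectors.

Let $\xi_1,\dots,\xi_k$ represent the $\Gamma$-orbits of cusps, with widths
$w_i$. The holonomies, taken with multiplicity, are $\Gamma$-invariant, and
$\Gamma v\cap\xi_i=\{\pm v\}$ for $v\in\xi_i$. Hence
\begin{equation}\label{eq:cusps}
c_{\cG}(S)=\frac2{\pi A}\sum_{i=1}^kw_i\sum_{\gamma\parallel\xi_i}\frac1{|\gamma|^2},
\end{equation}
where the inner sum runs over the finitely many \emph{unoriented} saddle
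connections parallel to $\xi_i$.

\section{From saddle connections to complexity}\label{sec:billiards}

\paragraph*{\bf Generalized diagonals}
A \emph{generalized diagonal} is an oriented billiard path from a corner to a
corner, with no corner in between. Let $N(Q,n)$ count those with at most $n$
links. By convention each corner counts as a diagonal with no links, and the
sides do not count.

\begin{Theorem}[{\cite[Theorem 1.1]{CHT}}]\label{thm:cht}
For a simply connected polygon, $\rho(Q,t)=\sum_{n=0}^{t-1}N(Q,n)$.
\end{Theorem}

\noindent The statement in \cite{CHT} assumes convexity; for the general case
see \cite{Bedaride,KNT}. It follows that
\begin{equation}\label{eq:third}
N(Q,n)/n^2\to c\quad\Longrightarrow\quad\rho(Q,t)/t^3\to c/3 .
\end{equation}

\paragraph*{\bf Unfolding}
If the angles of $Q$ are rational multiples of $\pi$, then $Q$ unfolds to a
translation surface $S_Q$ made of finitely many, say $n_Q$, copies of $Q$. We
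take $\Sigma$ to be the set of lifts of the corners, and call $Q$ a
\emph{rational lattice polygon} if $(S_Q,\Sigma)$ is a lattice surface.

\begin{proof}[Proof of Theorem~\ref{thm:polygon}]
We argue as in \cite[\S3]{AHT}. The lifts of the sides form a filling system
$\cC$. A generalized diagonal with $n\ge1$ links has $n_Q$ lifts, each a saddle
connection of combinatorial length $n-1$. Every saddle connection other than a
lifted side arises exactly once in this way. So
$N(Q,n)=N_{\cC}(S_Q,n-1)/n_Q+O(1)$. By Theorem~\ref{thm:main} and
\eqref{eq:third}, $\rho(Q,t)/t^3$ tends to
\begin{equation}\label{eq:cQ}
c_Q=\frac{c_{\cG}(S_Q)\vol(\Omega)}{3n_Q}.
\end{equation}
Here $c_{\cG}(S_Q)$ is the finite sum \eqref{eq:cusps}, and $\Omega$ is the
polygon described in \S\ref{sec:coarse}.
\end{proof}

\section{Combinatorial length and unique ergodicity}\label{sec:proof}

\paragraph*{\bf Strategy}
The following statement, which holds on every translation surface, shows that
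the counts by $\ell_{\cC}(\gamma)$ and by $\|z_\gamma\|$ can disagree only near
a null set of the plane.

\begin{Prop}\label{prop:key}
Let $\gamma_n$ be saddle connections with $|\gamma_n|\to\infty$, whose
directions $u_n=z_{\gamma_n}/|\gamma_n|$ converge to a uniquely ergodic
direction $u$. Then $\ell_{\cC}(\gamma_n)/|\gamma_n|\to\|u\|$.
\end{Prop}

\subsection{Elementary bounds}\label{sec:coarse}
There is a constant $K$ such that
\begin{align}
\ell_{\cC}(\gamma)&\le K&&\text{for every segment with }|\gamma|\le1,\label{eq:short}\\
|\gamma|&\le K(\ell_{\cC}(\gamma)+1)&&\text{for every saddle connection.}\label{eq:long}
\end{align}
By compactness of $S$, there is a $\delta>0$ such that two non-parallel
segments of length at most $\delta$ meet at most once. Cutting $\gamma$ and the
$\alpha_j$ into such pieces gives \eqref{eq:short}. Next, a segment inside one
of the simply connected polygons of $S\setminus\cC$ is a shortest path in that
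polygon, so its length is bounded. A saddle connection parallel to no
$\alpha_j$ consists of at most $\ell_{\cC}(\gamma)+1$ such segments. Only
finitely many saddle connections remain, and \eqref{eq:long} follows.

The $z_j$ are not all parallel, since otherwise a generic ray in their
direction would stay in one polygon forever. So $\|\cdot\|$ is a norm. It is
linear between consecutive lines $\R z_j$, so $\Omega$ is the convex polygon
with vertices $\pm z_j/\|z_j\|$.

\subsection{Proof of Theorem~\ref{thm:main}}
Call a pair $(\gamma,L)$ \emph{bad} if exactly one of the numbers
$\ell_{\cC}(\gamma)$ and $\|z_\gamma\|$ is at most $L$. For $R\ge1$ let
\[
E_R=\text{the closure of }\{z_\gamma/L:\ \gamma\in\SC(S),\ L\ge R,\
(\gamma,L)\text{ is bad}\}.
\]
These sets decrease with $R$. They are compact, by \eqref{eq:long} and the
boundedness of $\Omega$.

Suppose that a nonzero $z\in\bigcap_RE_R$ has a uniquely ergodic direction.
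Choose bad pairs $(\gamma_n,L_n)$ with $L_n\to\infty$ and
$z_{\gamma_n}/L_n\to z$. By Proposition~\ref{prop:key}, both
$\ell_{\cC}(\gamma_n)/L_n$ and $\|z_{\gamma_n}\|/L_n$ tend to $\|z\|$. For each
$n$ the number $1$ lies between them, so $\|z\|=1$. By Theorem~\ref{thm:ue},
$\bigcap_RE_R$ is therefore a null set, and hence $\vol(E_R)\to0$.

For $L\ge R$ we have $|N_{\cC}(S,L)/L^2-\nu_L(\Omega)|\le\nu_L(E_R)$. Since
$\partial\Omega$ is null and $E_R$ is compact, Theorem~\ref{thm:veech} gives
\[
\lim_{L\to\infty}\nu_L(\Omega)=c_{\cG}(S)\vol(\Omega),\qquad
\limsup_{L\to\infty}\nu_L(E_R)\le c_{\cG}(S)\vol(E_R).
\]
Letting $R\to\infty$ proves the theorem.\qed

\subsection{Proof of Proposition~\ref{prop:key}}
Let $\mu_n$ be arclength on $\gamma_n$, normalized to have mass $1$.

\paragraph*{\bf Equidistribution}
We claim that $\mu_n\to\lambda$. Let $\mu$ be a weak limit of a subsequence.
For $f\in C_c^\infty(S\setminus\Sigma)$, the fundamental theorem of calculus
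gives $\int\partial_{u_n}f\,d\mu_n=0$. Since $\partial_{u_n}f\to\partial_uf$
uniformly, $\mu$ satisfies \eqref{eq:invariant}. So $\mu$ is a multiple of
$\lambda$ on $S\setminus\Sigma$, and it remains to show that $\mu(\Sigma)=0$.

Let $U_r$ be the open $r$-neighborhood of $\Sigma$. Fix $r_0$ so that $U_{r_0}$
is a disjoint union of standard cones, and let $r<r_0/2$. Each visit of
$\gamma_n$ to $U_r$ has length at most $2r$. Between two visits $\gamma_n$
leaves $U_{r_0}$, and so travels at least $r_0$. Thus
$\mu(\Sigma)\le\limsup_n\mu_n(U_r)\le2r/r_0$. Letting $r\to0$ proves the claim.

\paragraph*{\bf Crossings}
For $x\in S\setminus\Sigma$ and a unit vector $v$, let $F(x,v)$ be the
combinatorial length of the segment that leaves $x$ in direction $v$ and stops
after length $1$ or on reaching $\Sigma$. Put $F=0$ for $x\in\Sigma$. This is a
Borel function, and $0\le F\le K$ by \eqref{eq:short}. It has three further
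properties.

\begin{enumerate}
\item \emph{Its integral along $\gamma_n$ counts crossings.} Parametrize
$\gamma_n$ by arclength. A crossing at time $t$ contributes $\min(t,1)$ to
$\int F(\gamma_n(s),u_n)\,ds$, and at most $K$ crossings have $t<1$. So
\[
\left|\frac{\ell_{\cC}(\gamma_n)}{|\gamma_n|}-\int F(x,u_n)\,d\mu_n(x)\right|
\le\frac K{|\gamma_n|}.
\]

\item \emph{For $\lambda$-almost every $x$, it is constant near $(x,u)$.}
Discard those $x$ whose closed unit path in direction $u$ meets $\Sigma$, meets
an endpoint of some $\alpha_j$, or begins or ends on some $\alpha_j$. These $x$
lie on finitely many segments. For any other $x$, all intersections of the path
with the $\alpha_j$ are transverse and interior to both. Their number is
unchanged by a small perturbation of $(x,u)$.

\item \emph{Its mean is $\int F(x,u)\,d\lambda(x)=\|u\|$.} Flow $\alpha_j$ in
direction $-u$ for unit time. Away from the finitely many orbits that hit
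$\Sigma$, this maps a parallelogram of area $|u\wedge z_j|$ into $S$ by local
translations. Almost every $x$ is covered once for each crossing of $\alpha_j$
counted by $F(x,u)$. Now sum over $j$ and divide by $a$.
\end{enumerate}

The measures $\mu_n\times\delta_{u_n}$ converge weakly to
$\lambda\times\delta_u$. By (2), the bounded function $F$ is continuous almost
everywhere for the limit measure. Therefore
$\int F(x,u_n)\,d\mu_n\to\int F(x,u)\,d\lambda$, and (1) and (3) finish the
proof.\qed

\paragraph*{\bf Beyond lattice surfaces}
The lattice hypothesis entered only through Theorem~\ref{thm:veech}. So
Theorem~\ref{thm:main} holds whenever $\nu_L$ converges to a multiple of
Lebesgue measure. By the quadratic asymptotics of Eskin--Masur~\cite{EM} and
the equidistribution of angles of Vorobets~\cite[Theorem 1.9]{Vorobets}, this
includes almost every surface in each stratum.

\section{The constants for regular polygons}\label{sec:constants}

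\paragraph*{\bf The double polygon}
Inscribe $P=P_N$ in the unit circle, and recall that $\theta=\pi/N$. For both
parities of $N$ we use Veech's surface $S_N$~\cite{Veech89}. It consists of
disjoint copies of $P$ and $-P$, with each side $s$ glued to $-s$ by a
translation. Its area is $a=N\sin2\theta$. The vertices give $\Sigma$, and the
$N$ glued sides give $\cC$.

The mirror image of a regular polygon in a side is also its image under the
half-turn about the midpoint of that side. So a billiard path in $P$, and the
straight line on $S_N$ with the same start, unfold along the same chain of
polygons. Generalized diagonals with $n\ge1$ links thus correspond bijectively
to saddle connections of combinatorial length $n-1$ that start into the
interior of $P$. By the symmetry $z\mapsto-z$, equally many start into $-P$.
Hence $N(P,n)=\frac12N_{\cC}(S_N,n-1)+O(1)$. As we recall in
\S\ref{sec:ideal}, $S_N$ is a lattice surface, so Theorem~\ref{thm:main} and
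\eqref{eq:third} give
\begin{equation}\label{eq:sixth}
c_N=\tfrac16\,c_{\cG}(S_N)\vol(\Omega).
\end{equation}

\subsection{The unit ball}
For a unit vector $u$, the sum $\sum_j|u\wedge z_j|$ is twice the width of $P$
perpendicular to $u$. If $u$ is parallel to a side, this width is
$h=2\cos\theta$ for $N$ even and $h=1+\cos\theta$ for $N$ odd. By
\S\ref{sec:coarse}, $\Omega$ is a regular polygon of circumradius $a/(2h)$,
with $M=N$ or $M=2N$ vertices respectively. In both cases
\begin{equation}\label{eq:vol}
\vol(\Omega)=\frac M2\sin\frac{2\pi}M\cdot\frac{a^2}{4h^2}
=\sigma_N\,\frac{Na^2\tan\theta}{16}.
\end{equation}

\subsection{Cusps and chords}\label{sec:ideal}
We apply \eqref{eq:cusps} to a subgroup of the Veech group whose description
does not depend on the parity of $N$. The twists below are Veech's
\cite{Veech89}. The ideal polygon was used by Smillie--Ulcigrai~\cite{SU} for
the octagon and by Davis--Fuchs--Tabachnikov~\cite{DFT} for the pentagon.

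The \emph{chords} of $P$, meaning its sides and diagonals, are parallel to $N$
lines $\xi_1,\dots,\xi_N$ spaced at angle $\theta$. Rotate so that $\xi_i$ is
horizontal. The horizontal chords cut $P$ into trapezoids, possibly degenerate,
whose legs are sides of $P$. Each trapezoid $Z$ is glued to $-Z$ to form a
cylinder. If the vertices of $Z$ lie at angles $\varphi\pm\theta$ from the
upward vertical, this cylinder has
\[
\frac{\text{circumference}}{\text{height}}
=\frac{2\sin(\varphi-\theta)+2\sin(\varphi+\theta)}
{\cos(\varphi-\theta)-\cos(\varphi+\theta)}=2\cot\theta .
\]
Twisting twice in every cylinder therefore gives an affine automorphism, whose
derivative $T_i$ is
$\left(\begin{smallmatrix}1&4\cot\theta\\0&1\end{smallmatrix}\right)$ in these
coordinates.

Identify the line through $(x,y)$ with $x/y\in\partial\HH$, so that the
$\xi_i$ are the vertices of an ideal $N$-gon $\Pi$. When $\xi_i=\infty$, its
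neighbors are $\pm\cot\theta$. Thus $T_i$ acts as the product of the
reflections in the two sides of $\Pi$ at $\xi_i$. These products generate the
orientation-preserving subgroup of the reflection group of $\Pi$. For
$\Gamma=\langle-I,T_1,\dots,T_N\rangle\subset SL(S_N)$, the quotient
$\HH/\Gamma$ is therefore the double of $\Pi$. It has area $A=2\pi(N-2)$, and
its cusps are $\xi_1,\dots,\xi_N$, each of width $4\cot\theta$.

The saddle connections parallel to the $\xi_i$ lie on the boundaries of the
cylinders above. They are the chords of $P$ and of $-P$, with the $N$ sides
shared. Ordered pairs of vertices of $P$ list each chord twice, so
\[
\sum_i\sum_{\gamma\parallel\xi_i}\frac1{|\gamma|^2}
=N\sum_{k=1}^{N-1}\frac1{4\sin^2k\theta}-\frac N{4\sin^2\theta}=NB_N .
\]
Here we used the classical identity
$\sum_{k=1}^{N-1}\sin^{-2}(k\pi/N)=(N^2-1)/3$; see \cite[Lemma 6.3]{Veech89}.
Now \eqref{eq:cusps} gives
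\begin{equation}\label{eq:cG}
c_{\cG}(S_N)=\frac{4N\cot\theta}{\pi^2(N-2)}\,B_N .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ngon}]
Substituting \eqref{eq:vol} and \eqref{eq:cG} in \eqref{eq:sixth} gives
\[
c_N=\frac{\sigma_NN^2a^2B_N}{24\pi^2(N-2)},
\]
which is \eqref{eq:cN}. As $N\to\infty$ we have $\sigma_N\to1$, $a\to2\pi$ and
$B_N/N^2\to\frac14\left(\frac13-\frac1{\pi^2}\right)$. This gives the last
assertion.
\end{proof}

\paragraph*{\bf A check with the hexagon}
For $N=6$ we can test \eqref{eq:cG} without Veech's formula. Lines on $S_6$
unfold into the honeycomb with unit sides. Its vertices and centers together
form the lattice $\Lambda=\Z[e^{2\pi i/3}]$, and the centers form
$\sqrt{-3}\,\Lambda$. The primitive vectors $v\in\Lambda$ have density
$4\sqrt3/\pi^2$, shared equally by the eight nonzero classes modulo
$3\Lambda$. From a vertex $p$, the first vertex in direction $v$ is $p+v$ for
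five of these classes and $p+2v$ for the other three. The cone angles of $S_6$
add up to four full turns, so
\[
c_{\cG}(S_6)=4\cdot\frac{4\sqrt3}{\pi^2}\left(\frac58+\frac38\cdot\frac14\right)
=\frac{23\sqrt3}{2\pi^2}.
\]
This agrees with \eqref{eq:cG}. Since $\vol(\Omega)=27\sqrt3/8$, we get
$c_6=621/(32\pi^2)$, twice the value given by the formula in \cite{AHT}.

\end{document}
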